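\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\PH}{\mathit{PH}}
\newcommand{\PP}{\mathcal P}
\begin{document}

\title{\bf An Upper Bound of 2.481 on 2D Online Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Since 2009, the best upper bound on the asymptotic competitive ratio of two-dimensional online bin packing has been 2.5545, due to Han, Chin, Ting, Zhang and Zhang. We lower it to 2.481 with a deterministic algorithm.

The improvement has two steps. The first is a one-dimensional algorithm, \emph{Pooled Harmonic}, which reserves the free space of a bin for one particular size of partner and refuses all others. Its ratio is at most 1.5751, which also improves the best bound for classical online bin packing, about 1.5782. The second step applies this algorithm to widths and heights at once, so that the two-dimensional ratio is at most the square of the one-dimensional bound. All proofs can be checked by hand.
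\end{abstract}

\section{Introduction}

An instance of two-dimensional online bin packing is a list of rectangles $(x,y)$ with width $x\in(0,1]$ and height $y\in(0,1]$. Each rectangle must receive its final position in a unit square, called a bin, before the next one is revealed. Rectangles are placed parallel to the axes, without rotation and without overlap. The aim is to use few bins.

\paragraph{Asymptotic competitive ratio}
Let $A(L)$ be the number of bins that algorithm $A$ uses on list $L$, and let $OPT(L)$ be the least possible number. The asymptotic competitive ratio of $A$ is
\[
R_A^\infty=\limsup_{n\to\infty}\ \sup\{A(L)/n : OPT(L)=n\}.
\]

\paragraph{Previous work}
In one dimension, Lee and Lee \cite{LL} introduced the Harmonic algorithm. Its refinements have ratios 1.636 \cite{LL}, 1.613 \cite{RBLL}, 1.58889 (Seiden's Super Harmonic framework \cite{S}) and about 1.5815 (Heydrich and van Stee \cite{HvS}). The Advanced Harmonic algorithm of Balogh, B\'ek\'esi, D\'osa, Epstein and Levin \cite{AH} achieves 1.57829. A recent preprint of Martin \cite{M} retunes its parameters and reports $1.578214\ldots$. The best lower bound is 1.54278 \cite{LB}.

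In two dimensions, Coppersmith and Raghavan \cite{CR} gave the first upper bound, 3.25. Csirik and van Vliet \cite{CV} reached 2.8596 by using Harmonic in both directions. Seiden and van Stee \cite{SvS} obtained 2.66013. Their algorithm uses Harmonic in one direction and a better algorithm in the other, and averages over the two ways of doing so. Han, Chin, Ting, Zhang and Zhang \cite{HCTZZ} made this approach work with Super Harmonic and proved 2.5545 with the help of an integer programming solver. To our knowledge that bound has not been improved, and we refer to their paper for the intermediate results. The best lower bound, due to Epstein \cite{E}, is slightly above 1.91. Better upper bounds are known when all items are squares \cite{EM}.

\paragraph{Our contributions}
\begin{itemize}
\item We give a one-dimensional algorithm $\PH$ with ratio at most $1.5751$ (Theorem~\ref{th:1d}). Its weighting functions are piecewise linear and have few parameters.
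\item We give a two-dimensional algorithm $\PH^2$ with ratio at most $1.5751^2<2.481$ (Theorem~\ref{th:main}).
\end{itemize}
Both algorithms have an integer parameter $N$. As $N$ grows, the two bounds tend to $63/40=1.575$ and $(63/40)^2=2.480625$.

Several ingredients are borrowed. Packing a fixed fraction of each type loosely, so that it can share a bin later, goes back to \cite{LL,RBLL,S}. Allowing several group sizes for one type is from \cite{AH}, and letting the tiniest items share bins appears in \cite{HvS,AH}. Splitting the items between the two directions and bounding a bin by products of one-dimensional weights follow \cite{SvS,HCTZZ}. What we add is the reservation rule of Section~\ref{sec:intuition}, and the corner pieces of Section~\ref{sec:2d} with their analysis.

\paragraph{Organization of the paper}
Section 2 recalls the harmonic algorithms and two standard tools. Section 3 defines the weighting functions and the algorithm $\PH$. Section 4 presents and analyzes $\PH^2$. Section 5 contains final remarks.

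\section{Preliminaries}

\subsection{The Harmonic and Super Harmonic algorithms}
Harmonic packs items of size in $(\frac1{k+1},\frac1k]$ in groups of $k$, one group per bin. Super Harmonic uses finer types and colors a fixed fraction of each type red. Blue items are grouped as in Harmonic, while red items form smaller groups. A red group may share a bin with a blue group that leaves enough room.

Such algorithms are analyzed by weighting functions. For $f:(0,1]\to\mathbb R$, let $\PP(f)$ be the supremum of $\sum_{x\in X}f(x)$ over finite multisets $X$ with $\sum_{x\in X}x\le1$. If the cost on $L$ is at most $\sum_{x\in L}f(x)+O(1)$, then it is at most $\PP(f)\,OPT(L)+O(1)$. The function $f$ may depend on $L$.

\subsection{Two tools}
Both lemmas below are known, and we include their short proofs. The first is from \cite{SvS,FS}.

\begin{lemma}\label{lem:product}
Let $\varphi,\psi\ge0$. If a multiset $X$ of rectangles fits in one bin, then $\sum_{(x,y)\in X}\varphi(x)\psi(y)\le\PP(\varphi)\PP(\psi)$.
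\end{lemma}
\begin{proof}
Fix a packing, and write $p\prec p'$ if the horizontal projection of $p$ ends no later than that of $p'$ begins. The widths in a chain sum to at most 1. Give each item $p=(x,y)$ the new width $\varphi(x)$. As its new left coordinate, take the largest total new width of a chain of predecessors of $p$. Do the same vertically with $\psi$. Two items that were separated in one direction stay separated in that direction. So the new rectangles do not overlap, and they lie in a $\PP(\varphi)\times\PP(\psi)$ box. Compare areas.
\end{proof}

The second is the usual halving technique for tiny items; compare \cite{CR,EvS}.

\begin{lemma}\label{lem:halving}
Segments with lengths of the form $2^{-i}$, $i\ge0$, can be packed online into unit segments so that the unused length is always below 1. Rectangles of the form $2^{-i}\times2^{-j}$, $i,j\ge0$, can be packed online into unit squares so that the unused area is always below 3.
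\end{lemma}
\begin{proof}
To serve a segment, take the shortest free segment that is long enough, or a new unit segment if there is none. Halve it until the right length is reached, leaving the other halves free. The free segments always have distinct lengths from $\frac12,\frac14,\ldots$, so their total is below 1.

For rectangles, run this procedure separately for each $i$ on the heights, packing them into slices of size $2^{-i}\times1$. Run it once more on the widths of the slices, packing them into squares. The unused area is below $\sum_{i\ge0}2^{-i}+1=3$.
\end{proof}

\section{New Weighting Functions and Pooled Harmonic}

\subsection{Intuition}\label{sec:intuition}
In Super Harmonic, a large gap can be used up by a small red group, and a large red group that arrives later then stays alone. The weights of \cite{HCTZZ} pay for this by charging part of a shared bin to each of its two groups.

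We prevent this competition. Fix a finite set $T$ of \emph{thresholds}. A full group that leaves a gap of at least $t$ may be declared a \emph{$t$-host} when it is created. It then accepts only a \emph{$t$-guest}, which is a group built to fit in length $t$. In every arrival order, the number of bins used for threshold $t$ is the larger of the number of $t$-hosts and the number of $t$-guests. So guests cost nothing for as long as their own pool has enough hosts.

An item of size $x$ will pay for $b(x)$ full groups, of which $h_t(x)$ are $t$-hosts, and for $g_t(x)$ $t$-guests. These amounts are fractions that accumulate over the items of a type.

\subsection{The weighting functions}
Call a size \emph{small} if it is at most $\frac13$, \emph{medium} if it is in $(\frac13,\frac12]$, and \emph{large} otherwise. Fix an integer $N\ge1$ and put
\[
\rho=1.575+\frac{0.3}{N},\qquad \kappa=0.665 .
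\]
The set $T$ consists of
\[
t_0=\tfrac5{17},\quad t_1=\tfrac{23}{51},\quad t_2=\tfrac7{15},\quad\text{and}\quad s_j=\tfrac13+\tfrac{j}{12N}\quad(1\le j\le N).
\]
Thus $t_0<\frac13<s_1<\dots<s_N=\frac5{12}<t_1<t_2<\frac12$. For $x\le\frac12$ define $e(x)$ by
\[
\begin{array}{c|cccc}
x&(0,\frac16]&(\frac16,\frac14]&(\frac14,\frac13]&(\frac13,\frac12]\\[2pt]\hline
e(x)&0&0.04&0.085&0.125
\end{array}
\]
and put $q(x)=0.375x-e(x)$. Note that $q(x)\ge0$.

\paragraph{Full groups}
Let $b(x)=0.9x+e(x)$ for $x\le\frac12$, and $b(x)=1$ for large $x$.

\paragraph{Guests}
Let
\[
\begin{array}{ll}
g_{t_0}(x)=0.29x&\text{for }x\le t_0,\\
g_{t_1}(x)=0.4\,q(x),\quad g_{t_2}(x)=0.6\,q(x)&\text{for small }x,\\
g_{s_j}(x)=0.15/N&\text{for }\frac13<x\le s_j .
\end{array}
\]

\paragraph{Hosts}
For medium $x\le\frac6{17}$ let $h_{t_0}(x)=0.05$. For large $x$ and each $t\in T$ with $x\le1-t$, let $h_t(x)$ be given by
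\[
\begin{array}{c|cccc}
t&t_0&s_j&t_1&t_2\\\hline
h_t(x)&0.145&0.15/N&0.025&0.0375 .
\end{array}
\]

All other values of $g_t$ and $h_t$ are zero. By construction,
\begin{equation}\label{eq:fit}
h_t(x)>0\quad\Longrightarrow\quad\lfloor1/x\rfloor\,x\le1-t .
\end{equation}
For $S\subseteq T$ write $g_S=\sum_{t\in S}g_t$ and $h_S=\sum_{t\in S}h_t$, and let $g=g_T$ and $h=h_T$. Our weighting functions are
\[
W_S(x)=b(x)+g_S(x)-h_S(x),\qquad S\subseteq T .
\]
We record two facts. For small $x$,
\begin{equation}\label{eq:small}
b(x)+g_{t_1}(x)+g_{t_2}(x)=1.275x,\qquad b(x)+g(x)\le1.565x .
\end{equation}
For medium $x$, counting the thresholds $s_j\ge x$ gives
\begin{equation}\label{eq:medium}
1.8\left(\tfrac5{12}-x\right)\le g(x)\le\min\left\{0.15,\ 1.8\left(\tfrac5{12}-x\right)^++\tfrac{0.15}N\right\},
\end{equation}
where $z^+=\max\{z,0\}$.

\subsection{Properties of the weights}
The first lemma says that every item pays for enough room to hold itself.

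\begin{lemma}\label{lem:cover}
For all $x\in(0,1]$,
\[
C(x):=\lfloor1/x\rfloor\,b(x)+\sum_{t\in T}\lfloor t/x\rfloor\,g_t(x)\ \ge\ 1 .
\]
\end{lemma}
\begin{proof}
For large $x$ we have $C(x)=1$. For medium $x$, (\ref{eq:medium}) gives $C(x)\ge1.8x+0.25+1.8(\frac5{12}-x)=1$. For $x\le\frac1{10}$, the inequality $x\lfloor a/x\rfloor>a-x$ gives
\[
C(x)>0.9+0.29t_0+0.15t_1+0.225t_2-1.565x>1.1579-0.1565>1 .
\]
For the remaining sizes, let $k\le\lfloor1/x\rfloor$ and $\gamma_i\le\lfloor t_i/x\rfloor$ be as in the table below. Then
\[
C(x)\ge k\,b(x)+0.29\gamma_0x+(0.4\gamma_1+0.6\gamma_2)\,q(x).
\]
The right side is the increasing function in the third column. The last column is its value at the left endpoint, rounded down.
\[
\begin{array}{c|c|l|l}
x&k,\gamma_0,\gamma_1,\gamma_2&\text{lower bound}&\text{at least}\\\hline
(1/10,\ 1/9]&9,2,4,4&10.18x&1.018\\
(1/9,\ 23/204]&8,2,4,4&9.28x&1.031\\
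(23/204,\ 1/8]&8,2,3,3&8.905x&1.003\\
(1/8,\ 1/7]&7,2,3,3&8.005x&1.0006\\
(1/7,\ 5/34]&6,2,3,3&7.105x&1.015\\
(5/34,\ 23/153]&6,1,3,3&6.815x&1.002\\
(23/153,\ 7/45]&6,1,2,3&6.665x&1.001\\
(7/45,\ 1/6]&6,1,2,2&6.44x&1.001\\
(1/6,\ 1/5]&5,1,2,2&5.54x+0.12&1.043\\
(1/5,\ 23/102]&4,1,2,2&4.64x+0.08&1.008\\
(23/102,\ 1/4]&4,1,1,1&4.265x+0.12&1.081\\
(1/4,\ 5/17]&3,1,1,1&3.365x+0.17&1.011\\
(5/17,\ 1/3]&3,0,1,1&3.075x+0.17&1.074
\end{array}
\]
All entries in the last column exceed 1.
\end{proof}

The second lemma bounds the weight of a bin.

\begin{lemma}\label{lem:bin}
$\PP(W_S)\le\rho$ for every $S\subseteq T$.
\end{lemma}
\begin{proof}
Let $X$ have total size at most 1.

\medskip\noindent\emph{Case 1: $X$ has no large item.} It has at most two medium items.

Suppose $t_0\notin S$. A small item has weight at most $1.275x$ by (\ref{eq:small}). A medium item has weight at most $0.9x+0.275\le1.275x+0.15$. The total is at most $1.275+2\cdot0.15=1.575$.

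Suppose $t_0\in S$. A small item has weight at most $1.565x$. A medium item $x\le\frac6{17}$ is credited with $h_{t_0}(x)=0.05$, so its weight is at most $0.9x+0.225\le1.565x+0.005$. For a medium item $x>\frac6{17}$, (\ref{eq:medium}) gives
\[
W_S(x)-1.565x\le0.125+1.8\left(\tfrac5{12}-\tfrac6{17}\right)+\tfrac{0.15}N-0.665\cdot\tfrac6{17}=0.005+\tfrac{0.15}N .
\]
The total is at most $1.565+2(0.005+0.15/N)=\rho$.

\medskip\noindent\emph{Case 2: $X$ has a large item, of size $1-c$.} The other items have total size $\sigma\le c<\frac12$. If $c<\frac13$, they are all small, and the total weight is at most $1+1.565/3<\rho$. So assume $c\ge\frac13$.

Let $E$ and $Q=0.375\sigma-E$ be the sums of $e$ and of $q$ over the other items. If one of them is medium, then none of the rest exceeds $\frac16$. If none is medium, then at most two exceed $\frac16$ and at most one exceeds $\frac14$. Either way, $E\le0.125$.

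Put $\Delta_t=\big(\sum_{x\in X}(g_t(x)-h_t(x))\big)^+$. The total weight is at most $1+Z$, where
\[
Z=0.9\sigma+E+\sum_{t\in T}\Delta_t .
\]
We show that $Z\le0.575+0.15/N$.

Since $c>t_0$ and $0.29\sigma\le0.145$, we have $\Delta_{t_0}=0$. There is at most one medium item, so $\Delta_{s_j}=0$ when $s_j\le c$, and $\Delta_{s_j}\le0.15/N$ otherwise. Hence $\sum_j\Delta_{s_j}$ is zero if $c\ge\frac5{12}$, and is at most $1.8(\frac5{12}-c)+0.15/N$ if $c<\frac5{12}$. Also $\Delta_{t_1}\le0.4Q$, $\Delta_{t_2}\le0.6Q$ and $0.9\sigma+E+Q=1.275\sigma$. Four ranges of $c$ remain.
\begin{itemize}
\item If $\frac13\le c<\frac5{12}$, then
\[
Z\le1.275c+1.8\left(\tfrac5{12}-c\right)+\tfrac{0.15}N=0.75-0.525c+\tfrac{0.15}N\le0.575+\tfrac{0.15}N .
\]
\item If $\frac5{12}\le c<t_1$, then $Z\le1.275\,t_1=0.575$.
\item If $t_1\le c<t_2$, then $\Delta_{t_1}\le(0.4Q-0.025)^+$. Since $\sigma<\frac7{15}$,
\[
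Z\le\max\{1.125\sigma+0.4E,\ 1.275\sigma-0.025\}\le0.575 .
\]
\item If $c\ge t_2$, then $\Delta_{t_1}+\Delta_{t_2}\le(Q-0.0625)^+$. Since $\sigma<\frac12$,
\[
Z\le\max\{0.9\sigma+E,\ 1.275\sigma-0.0625\}\le0.575 .\qedhere
\]
\end{itemize}
\end{proof}

The third lemma collects the slack that the two-dimensional algorithm will use. Put $a(x)=b(x)+g(x)+\kappa x$.

\begin{lemma}\label{lem:slack}
For all $x,y\in(0,1]$ and $S\subseteq T$:
\begin{enumerate}
\item[(i)] $g(x)\le\kappa x\le W_S(x)$;
\item[(ii)] $h(x)\le b(x)$ and $h(x)a(y)+a(x)h(y)\le b(x)b(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For small $x$ we have $g(x)\le(0.29+0.375)x$. For medium $x$ we have $g(x)\le0.15<\kappa/3$. In both cases $W_S(x)\ge b(x)-h(x)\ge0.9x$. For large $x$ we have $g(x)=0$. If $h(x)=0$, then $W_S(x)=1$. Otherwise $x\le\frac{12}{17}$, and $W_S(x)\ge1-0.3575>\kappa x$.

(ii) The table gives upper bounds $\eta_i$ on $h/b$ and $\omega_i$ on $a/b$ in five ranges.
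\[
\begin{array}{c|c|l|l|c}
i&\text{range}&\eta_i&\omega_i&\max_j(\eta_i\omega_j+\omega_i\eta_j)\\\hline
1&(0,\ 1/3]&0&2.48&<0.887\\
2&(1/3,\ 1/2]&0.12&1.88&<0.839\\
3&(1/2,\ 7/12]&0.3575&1.39&<0.994\\
4&(7/12,\ 2/3]&0.295&1.45&<0.929\\
5&(2/3,\ 1]&0.145&1.67&<0.799
\end{array}
\]
Row 1 uses $a(x)\le2.23x$ and $b(x)\ge0.9x$. Row 2 uses $b(x)\ge0.425$ and $0.15+\kappa x\le0.88\,b(x)$. In rows 3--5 we have $b(x)=1$ and $a(x)=1+\kappa x$. Only $t_0$ and the $s_j$ contribute to $h$ in row 4, and only $t_0$ in row 5. Each maximum in the last column is attained at $j=3$ and is below 1. Multiplying by $b(x)b(y)$ gives the claim.
\end{proof}

\subsection{The algorithm Pooled Harmonic}\label{sec:ph}

\paragraph{Types}
For $x\in(0,1]$ let $d(x)$ be the least integer $d\ge0$ with $2^dx>\frac1{12}$, and put $\hat x=2^{d(x)}x$. If $d(x)>0$, then $\hat x\le\frac16$. On $(0,\frac16]$ the functions $b$ and $g_t$ are proportional to $x$, and $h_t=0$. Therefore
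\begin{equation}\label{eq:scale}
b(x)=2^{-d(x)}b(\hat x),\qquad g_t(x)=2^{-d(x)}g_t(\hat x).
\end{equation}
Cut $(\frac1{12},1]$ into right-closed intervals at all of its points of the form $1/i$, $t/i$ or $(1-t)/i$, with $t\in T$ and $i$ a positive integer. There are finitely many intervals. The \emph{type} of $x$ is the right endpoint $\bar x$ of the interval containing $\hat x$. Then $\lfloor1/\hat x\rfloor=\lfloor1/\bar x\rfloor$ and $\lfloor t/\hat x\rfloor=\lfloor t/\bar x\rfloor$. Moreover, by (\ref{eq:fit}),
\begin{equation}\label{eq:fitbar}
h_t(x)>0\quad\Longrightarrow\quad\lfloor1/\bar x\rfloor\,\bar x\le1-t .
\end{equation}

\paragraph{Pieces and accounts}
A \emph{piece} of type $\bar x$ is a block of adjacent cells of length $\bar x$. Its kind is \emph{plain}, \emph{$t$-host} or \emph{$t$-guest}. Plain pieces and hosts have $\lfloor1/\bar x\rfloor$ cells and are placed at the left end of a bin. A $t$-guest has $\lfloor t/\bar x\rfloor$ cells and is placed at the right end. A $t$-host and a $t$-guest, of any types, are \emph{partners}. By (\ref{eq:fitbar}), partners fit in one bin.

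For each type and kind there is an \emph{account}, initially zero. At the start, one spare plain piece of each type is put in a bin of its own. A piece is \emph{alone} if its bin contains no other piece.

\paragraph{Algorithm $\PH$}
When an item $x$ arrives:
\begin{enumerate}
\item Credit the accounts of type $\bar x$: add $b(x)-h(x)$ to the plain account and, for each $t$, add $h_t(x)$ to the $t$-host account and $g_t(x)$ to the $t$-guest account.
\item Create pieces until the number created for each account equals its balance rounded up. Put each new piece in a bin with a partner that is alone, if there is one, and in a new bin otherwise.
\item Give $x$ a $2^{-d(x)}$ fraction of a cell of type $\bar x$, using Lemma~\ref{lem:halving} on the cells of that type.
\end{enumerate}

\begin{theorem}\label{th:1d}
For every list $L$, $\PH(L)\le\rho\,OPT(L)+O(1)$, where the additive constant depends only on $N$. For $N=3000$ the asymptotic competitive ratio of $\PH$ is at most $1.5751$.
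\end{theorem}
\begin{proof}
By (\ref{eq:scale}) and Lemma~\ref{lem:cover}, the credits of an item $x$ pay for $2^{-d(x)}C(\hat x)\ge2^{-d(x)}$ cells of its type. The spare piece covers the waste in Lemma~\ref{lem:halving}. So Step 3 always finds a cell.

Two partners cannot both be alone at the end, since the later one would not have opened a new bin. Let $S$ be the set of $t$ for which some $t$-guest is alone at the end. For $t\in S$ every $t$-host has a partner, so the number of $t$-guests that are alone is the number of $t$-guests minus the number of $t$-hosts. Every bin contains exactly one plain piece, one host, or one guest that is alone. Finally, there are $O(1)$ accounts, and each number of pieces is within $O(1)$ of the corresponding balance. Hence
\[
\PH(L)=\sum_{x\in L}\big(b(x)+g_S(x)-h_S(x)\big)+O(1)=\sum_{x\in L}W_S(x)+O(1).
\]
Now apply Lemma~\ref{lem:bin} to each bin of an optimal packing.
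\end{proof}

\noindent{\bf Remark.} Lower bounds of $19/12$ and $1.5762$ are known for the Super Harmonic and Extreme Harmonic frameworks, respectively \cite{RBLL,HvS}. Those frameworks fix one size of red group for each type. $\PH$ uses several, and it keeps apart some groups that would fit together, so it belongs to neither.

\section{Algorithm $\PH^2$ and Its Analysis}\label{sec:2d}
We want a rectangle $(x,y)$ to cost about $W_S(x)W_{S'}(y)$. Expanding this product suggests four shapes of pieces: full grids, narrow columns, low rows, and \emph{corners}, which are both narrow and low. The product charges for a corner only when hosts are lacking in both directions. We therefore let a corner use a gap in either direction, and we set aside additional hosts for this purpose.

\subsection{Algorithm $\PH^2$}
The type of a rectangle $(x,y)$ is $(\bar x,\bar y)$. A piece of this type is a rectangular array of cells of size $\bar x\times\bar y$. Put $k=\lfloor1/\bar x\rfloor$ and $l=\lfloor1/\bar y\rfloor$. The table lists the kinds of pieces, for $t,u\in T$. It gives the number of cells across and upward, and the credit that an item $(x,y)$ adds to the account of that kind.
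\[
\begin{array}{l|c|c|l}
\text{kind}&\text{cells}&\text{credit}&\text{partners}\\\hline
t\text{-column}&\lfloor t/\bar x\rfloor\times l&g_t(x)\,b(y)&C_t\text{-grids}\\
u\text{-row}&k\times\lfloor u/\bar y\rfloor&b(x)\,g_u(y)&R_u\text{-grids}\\
(t,u)\text{-corner}&\lfloor t/\bar x\rfloor\times\lfloor u/\bar y\rfloor&g_t(x)\,g_u(y)&X_t\text{- and }Y_u\text{-grids}\\\hline
C_t\text{-grid}&k\times l&h_t(x)\,(b(y)+g(y))&t\text{-columns}\\
R_u\text{-grid}&k\times l&(b(x)+g(x))\,h_u(y)&u\text{-rows}\\
X_t\text{-grid}&k\times l&\kappa y\,h_t(x)&(t,\cdot)\text{-corners}\\
Y_u\text{-grid}&k\times l&\kappa x\,h_u(y)&(\cdot,u)\text{-corners}\\
\text{plain grid}&k\times l&\text{remainder}&\text{none}
\end{array}
\]
The credit for plain grids is $b(x)b(y)-h(x)a(y)-a(x)h(y)$, which is nonnegative by Lemma~\ref{lem:slack}(ii). Thus the credits for all grids together sum to $b(x)b(y)$.

Columns, rows and corners are called \emph{guests}. A grid is placed in the lower left corner of its bin, and a guest in the upper right corner. Partners may have different types. At the start, three spare plain grids of each type are put in bins of their own.

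When an item $(x,y)$ arrives, $\PH^2$ does the following.
\begin{enumerate}
\item Credit the accounts of type $(\bar x,\bar y)$ according to the table.
\item Create and place pieces as in Step 2 of $\PH$.
\item Give the item a $2^{-d(x)}\times2^{-d(y)}$ part of a cell of its type, using Lemma~\ref{lem:halving} on the cells of that type, viewed as unit squares.
\end{enumerate}

\begin{lemma}\label{lem:valid}
$\PH^2$ produces a valid packing.
\end{lemma}
\begin{proof}
By (\ref{eq:fitbar}), a $C_t$-grid or $X_t$-grid that is actually created has width at most $1-t$. Its partners have width at most $t$, so the two do not overlap. The same holds vertically for $R_u$-grids and $Y_u$-grids. No bin receives a third piece.

Multiply each credit of an item by the corresponding number of cells and add. By (\ref{eq:scale}) and Lemma~\ref{lem:cover}, the result is
\[
2^{-d(x)}C(\hat x)\cdot2^{-d(y)}C(\hat y)\ \ge\ 2^{-d(x)}2^{-d(y)} .
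\]
The three spare grids cover the waste in Lemma~\ref{lem:halving}, so Step 3 always finds a cell. The item fits in its part because $x\le2^{-d(x)}\bar x$ and $y\le2^{-d(y)}\bar y$.
\end{proof}

\subsection{Bounding the cost by weights}

\begin{lemma}\label{lem:cost}
For every list $L$ there are $S,S',A,A'\subseteq T$ with $S\cap A=S'\cap A'=\emptyset$ such that $\PH^2(L)\le\sum_{(x,y)\in L}F(x,y)+O(1)$, where
\[
F(x,y)=W_S(x)W_{S'}(y)+\kappa y\,\big(g_A(x)-h_A(x)\big)+\kappa x\,\big(g_{A'}(y)-h_{A'}(y)\big).
\]
\end{lemma}
\begin{proof}
In the final packing, define
\begin{align*}
S&=\{t:\text{some $t$-column is alone}\},\\
S'&=\{u:\text{some $u$-row is alone}\},\\
A&=\{t\notin S:\text{some $(t,\cdot)$-corner is alone}\},\\
A'&=\{u\notin S':\text{some $(\cdot,u)$-corner is alone}\}.
\end{align*}
Call a grid \emph{exempt} if its kind is $C_t$ with $t\in S$, $R_u$ with $u\in S'$, $X_t$ with $t\in A$, or $Y_u$ with $u\in A'$. Two partners cannot both be alone, so every exempt grid shares its bin with a guest.

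Charge each bin to its grid if it has a grid that is not exempt, and to its guest otherwise. A charged guest is either alone or shares its bin with an exempt grid. Hence a charged $t$-column has $t\in S$, and a charged $u$-row has $u\in S'$. A charged $(t,u)$-corner satisfies
\[
t\in A,\quad\text{or}\quad u\in A',\quad\text{or}\quad(t,u)\in S\times S'.
\]
Indeed, if it shares a bin with an exempt grid, one of the first two conditions holds. If it is alone, then $t\in S\cup A$ and $u\in S'\cup A'$.

Now replace the numbers of pieces by the balances of their accounts, at a total error of $O(1)$. Let a prime on a function denote evaluation at $y$, and let unprimed functions be evaluated at $x$. An item $(x,y)$ contributes
\[
bb'-h_S(b'+g')-(b+g)h'_{S'}-\kappa y\,h_A-\kappa x\,h'_{A'}
\]
to the number of grids that are not exempt. It contributes at most
\[
g_Sb'+bg'_{S'}+g_Sg'_{S'}+g_Ag'+gg'_{A'}
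\]
to the number of guests of the kinds that can be charged.

The terms that involve neither $A$ nor $A'$ sum to
\begin{align*}
&(b+g_S)(b'+g'_{S'})-h_S(b'+g')-(b+g)h'_{S'}\\
&\qquad\le(b+g_S)(b'+g'_{S'})-h_S(b'+g'_{S'})-(b+g_S)h'_{S'}+h_Sh'_{S'}\\
&\qquad=W_S(x)W_{S'}(y).
\end{align*}
By Lemma~\ref{lem:slack}(i), $g'\le\kappa y$ and $g\le\kappa x$. So the other terms sum to at most $\kappa y(g_A-h_A)+\kappa x(g'_{A'}-h'_{A'})$.
\end{proof}

\subsection{Bounding the weight of a bin}
The function $F$ is a product plus two correction terms. We rewrite it as a sum of four nonnegative products, and this shows that the corrections do not increase the bound.

\begin{lemma}\label{lem:2dbin}
Let $F$ be as in Lemma~\ref{lem:cost}. If $X$ fits in one bin, then $\sum_{(x,y)\in X}F(x,y)\le\rho^2$.
\end{lemma}
\begin{proof}
For $U\subseteq T$ put $V_U(x)=W_U(x)-\kappa x$. By Lemma~\ref{lem:slack}(i), $V_U\ge0$. Any multiset of sizes with sum at most 1 can be extended to one with sum exactly 1, and this does not decrease the sum of $V_U$. Lemma~\ref{lem:bin} therefore gives
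\[
\PP(V_U)\le\rho-\kappa .
\]
Since $S$ and $A$ are disjoint, $g_A-h_A=V_{S\cup A}-V_S$, and likewise for $S'$ and $A'$. Expanding $W_S(x)W_{S'}(y)=(V_S(x)+\kappa x)(V_{S'}(y)+\kappa y)$, we obtain
\[
F(x,y)=V_S(x)V_{S'}(y)+V_{S\cup A}(x)\cdot\kappa y+\kappa x\cdot V_{S'\cup A'}(y)+\kappa x\cdot\kappa y .
\]
Apply Lemma~\ref{lem:product} to each of the four terms. The sum over $X$ is at most
\[
(\rho-\kappa)^2+2\kappa(\rho-\kappa)+\kappa^2=\rho^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{th:main}
For every $N\ge1$, the deterministic online algorithm $\PH^2$ satisfies
\[
\PH^2(L)\le\Big(1.575+\frac{0.3}{N}\Big)^2OPT(L)+O(1)
\]
for every list $L$ of rectangles, where the additive constant depends only on $N$. For $N=3000$ its asymptotic competitive ratio is below $2.481$.
\end{theorem}
\begin{proof}
The packing is valid by Lemma~\ref{lem:valid}. Take $F$ from Lemma~\ref{lem:cost}, and apply Lemma~\ref{lem:2dbin} to each bin of an optimal packing of $L$. For $N=3000$ we have $\rho^2=1.5751^2=2.48094001$.
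\end{proof}

\section{Concluding Remarks}
Apart from the treatment of tiny items, Section~\ref{sec:2d} uses the functions $b$, $g_t$ and $h_t$ only through (\ref{eq:fit}) and Lemmas~\ref{lem:cover}--\ref{lem:slack}. Better functions with these properties would lower both bounds at once. We do not claim that our parameters are optimal. The additive constants are large, and we have not tried to reduce them.

The optimal ratio for rectangles now lies between 1.91 and 2.481. It would be interesting to know whether a ratio below the square of the best one-dimensional bound can be achieved, and whether the cube of that bound can be achieved for three-dimensional boxes. The direct extension of our construction to three dimensions runs out of hosts: the inequality in Lemma~\ref{lem:slack}(ii) is nearly tight already in two.

\end{document}
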